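\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Omegahat}{\hat{\Omega}}
\newcommand{\dem}{\mathrm{dem}}

\begin{document}

\title{Simple Conditional Lower Bounds for Vertex Connectivity Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Long, Saranurak and Wang proved that computing all-pairs vertex connectivity in undirected unweighted graphs is at least as hard as detecting a 4-clique. We give a short, self-contained proof of their theorem.

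From an $n$-vertex graph $G$, three rules produce a graph $H$ on $6n$ vertices. An edge of $G$ lies in a 4-clique exactly when the corresponding pair in $H$ has connectivity at least $4n$. The analysis consists of one family of paths and one cut. It needs no source-sink isolating gadget, no directed graphs, and no pair-dependent correction terms. Because all pairs share one threshold, the same three rules also give their lower bound for Steiner vertex connectivity.
\end{abstract}

\section{Introduction}

The \emph{vertex connectivity} of two vertices in a graph counts how many internally disjoint paths can be routed between them. The \emph{all-pairs vertex connectivity} (APVC) problem asks for this number for every pair. With one almost-linear-time max flow computation per pair \cite{CKL22}, it can be solved in $n^{4+o(1)}$ time on $n$-vertex graphs.

There is good evidence that \emph{combinatorial} algorithms, informally those that avoid fast matrix multiplication, cannot do polynomially better. Abboud et al.~\cite{AGI19} reduced 4-clique detection to APVC in \emph{directed} graphs. Huang, Long, Saranurak and Wang \cite{HLSW23} then obtained the same hardness for \emph{undirected} graphs. Their proof develops two kinds of gadgets, proves a composition lemma for each, and tracks the amount that each gadget adds to the connectivity of each pair.

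The simplest proof we know of is due to Fischer, Jiang, Mukhopadhyay and Yingchareonthawornchai \cite{FJMY25}. They give an elegant general reduction from directed to undirected vertex connectivity and apply it to the instance of \cite{AGI19}. Written out in full, this proof has two constructions, each with its own correctness argument, followed by the computation of a separate threshold for every pair. As its authors point out, it does not immediately simplify the Steiner lower bound of \cite{HLSW23}. This suggests a question:
\begin{center}
\emph{Can one undirected construction, with one threshold, explain both lower bounds?}
\end{center}

\subsection{Our Results}

We give such a construction. The lower bounds below are those of \cite{HLSW23}; our contribution is their proof.

\paragraph{All-pairs vertex connectivity (Section~\ref{sect:APVC}).}
According to the \emph{4-clique conjecture}, detecting a 4-clique takes $\Omegahat(n^4)$ time for combinatorial algorithms and $\Omegahat(n^{\omega(1,2,1)})$ time in general.\footnote{The notation $\Omegahat(\cdot)$ suppresses $n^{o(1)}$ factors, and $\omega(1,2,1)\geq 3$ is the exponent of the $n\times n^2\times n$ matrix product.}

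\begin{theorem}[\cite{HLSW23}]
\label{thm:main}
Under the 4-clique conjecture, APVC on $n$-vertex undirected unweighted graphs takes $\Omegahat(n^4)$ time for combinatorial algorithms and $\Omegahat(n^{\omega(1,2,1)})$ time for general algorithms.
\end{theorem}

In \cite{HLSW23}, the second bound is written as $\Omega(n^{3.25})$ in both hypothesis and conclusion, following the best estimate of $\omega(1,2,1)$ at the time. Our reduction makes one APVC call and spends $O(n^2)$ further time. It therefore transfers every exponent greater than $2$, including $3.25$. Table~\ref{table} compares the three proofs.

\begin{table}[ht]
\centering
\small
\caption{Reductions from 4-clique detection to undirected APVC}
\label{table}
\begin{tabular}{|l|l|c|c|}
\hline
Proof & Objects analyzed & Vertices & Threshold\\
\hline
\cite{HLSW23} & isolating gadget, two filters, their union & $10n$ & computed per pair\\
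\cite{AGI19,FJMY25} & directed instance, undirected simulation & $8n$ & computed per pair\\
This paper & one undirected graph & $6n$ & always $4n$\\
\hline
\end{tabular}
\end{table}

\paragraph{Steiner vertex connectivity (Section~\ref{sect:Steiner}).}
Here only the smallest connectivity within a given terminal set is wanted. Its hardness rests on the \emph{edge-universal} 4-clique conjecture of \cite{HLSW23} (Conjecture~\ref{conj:universal}).

\begin{theorem}[\cite{HLSW23}]
\label{thm:mainSteiner}
Under the edge-universal 4-clique conjecture, Steiner vertex connectivity on $n$-vertex undirected unweighted graphs takes $\Omegahat(n^4)$ time for combinatorial algorithms.
\end{theorem}

The original proof adds further layers to equalize the thresholds of different pairs. Our thresholds are equal from the start, so that step disappears.

\paragraph{Discussion.}
We treat only lower bounds. The $m^{11/5+o(1)}$-time APVC algorithm of \cite{HLSW23} for $m$-edge graphs has since been improved to $m^{2+o(1)}$ time by Trabelsi \cite{Tra25}.

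\subsection{Technical Overview}

Like \cite{AGI19,HLSW23}, we start from a 4-partite graph with parts $A,B,C,D$. For $a\in A$ and $d\in D$, we want a 4-clique $\{a,b,c,d\}$ to show up as one extra path $a\to b\to c\to d$. We also follow their principle that an unwanted vertex can be blocked by making it carry an $a$--$d$ path of its own. Two changes make this principle easy to apply.

First, the other vertices of $A\cup D$ must be blocked. For this, \cite{HLSW23} use a source-sink isolating gadget with four new layers, inspired by \cite{PSY22}. We turn $A\cup D$ into a single clique, so that each of these vertices is a common neighbor of $a$ and $d$. Cliques also appear in \cite{FJMY25}, where two of them simulate edge directions and the source and sink lie in different ones.

Second, a vertex $v\in B\cup C$ must be blocked unless it is adjacent to both $a$ and $d$. We attach a copy $v'$ to $v$. A vertex of $A\cup D$ is joined to $v'$ if it is a neighbor of $v$, and to $v$ otherwise. The set $\{v,v'\}$ then always carries an $a$--$d$ path, and this path can spare $v$ precisely when $v$ is adjacent to both $a$ and $d$.

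The copies $v'$ come from the set-intersection filters of \cite{HLSW23}, and this part of our graph is a pruned version of those filters. The original filters join $d$ to all copies of $B$ and $a$ to all copies of $C$. As a result, some sets $\{v,v'\}$ carry two paths, and these have to be counted for every pair $(a,d)$ by a matrix product. After pruning, each set carries exactly one path, one rule covers $A$ and $D$ alike, and nothing is left to count.

\subsection{Organization}

Section~\ref{sect:prelim} fixes notation and states the conjectures. Section~\ref{sect:APVC} contains the construction and the proof of Theorem~\ref{thm:main}. Section~\ref{sect:Steiner} reuses the construction to prove Theorem~\ref{thm:mainSteiner}.

\section{Preliminaries}
\label{sect:prelim}

All graphs are simple, undirected and unweighted. We write $N_G(v)$ for the set of neighbors of $v$ in $G$, and $G\setminus S$ for the graph obtained by deleting a vertex set $S$.

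\paragraph{Vertex connectivity problems.}
For distinct vertices $s,t$, let $\kappa_G(s,t)$ be the largest size of a family of internally vertex-disjoint $s$--$t$ paths. As in \cite{HLSW23}, an edge $(s,t)$ counts as one path; Remark~\ref{remark:nonadjacent} shows that Theorem~\ref{thm:main} does not depend on this convention. APVC asks for all values $\kappa_G(s,t)$. The \emph{single-source} problem (SSVC) asks for those with $s$ fixed. The \emph{Steiner} problem asks for $\kappa_G(T)=\min\{\kappa_G(s,t)\mid s,t\in T,\ s\neq t\}$, for a given $T\subseteq V(G)$.

\paragraph{The 4-clique conjectures.}
We use the same hypotheses as \cite{HLSW23}.

\begin{conjecture}[4-clique conjecture, see \cite{BGL17,DW22}]
\label{conj:4clique}
For every constant $\epsilon>0$, deciding whether an $n$-vertex graph has a 4-clique is impossible in $O(n^{4-\epsilon})$ time for combinatorial algorithms, and in $O(n^{\omega(1,2,1)-\epsilon})$ time for general algorithms.
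\end{conjecture}

An instance of the \emph{edge-universal 4-clique problem} is a graph $G$ with a set $E_{\dem}\subseteq E(G)$. The answer is yes when each edge of $E_{\dem}$ lies in some 4-clique.

\begin{conjecture}[Edge-universal 4-clique conjecture \cite{HLSW23}]
\label{conj:universal}
For every constant $\epsilon>0$, combinatorial algorithms cannot solve the edge-universal 4-clique problem on $n$-vertex graphs in $O(n^{4-\epsilon})$ time.
\end{conjecture}

\paragraph{Witnesses.}
It is convenient to look for 4-cliques in 4-partite graphs.

\begin{definition}[Witness]
Let $F$ be a graph whose vertices are partitioned into independent sets $A,B,C,D$. A \emph{witness} of a pair $(a,d)\in A\times D$ is an edge of $F$ with both ends in $N_F(a)\cap N_F(d)$. Necessarily one end is in $B$ and the other is in $C$.
\end{definition}

The standard 4-partite version $G_{4p}$ of a graph $G$ has four copies $A,B,C,D$ of $V(G)$ as its parts. Copies $u_X$ and $v_Y$ in different parts $X,Y$ are adjacent exactly when $(u,v)\in E(G)$. Since $G$ has no loops, every edge $(u,v)$ of $G$ satisfies
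\begin{equation}
\label{eq:witness}
(u,v)\text{ lies in a 4-clique of }G
\iff
(u_A,v_D)\text{ has a witness in }G_{4p}.
\end{equation}

\section{The Lower Bound for the APVC Problem}
\label{sect:APVC}

This section proves the following reduction. Combined with Conjecture~\ref{conj:4clique}, it gives both parts of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:APVC}
Whether an $n$-vertex graph has a 4-clique can be decided by one APVC call on a graph with $6n$ vertices, plus $O(n^2)$ time of deterministic combinatorial computation.
\end{theorem}

\subsection{The Construction of the APVC Instance}

Let $F$ be any 4-partite graph with parts $A,B,C,D$, and let $K=|V(F)|$. Call $T=A\cup D$ the \emph{terminals} and $M=B\cup C$ the \emph{middle vertices}. The graph $H=H(F)$ has the vertices of $F$ and a new copy $v'$ of each $v\in M$. Its edge set is the union of the following three sets.
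\begin{enumerate}
\item[(H1)] The edges of $F$ between $B$ and $C$, and the edge $(v,v')$ for each $v\in M$.
\item[(H2)] For each $t\in T$ and $v\in M$, the edge $(t,v')$ if $(t,v)\in E(F)$, and the edge $(t,v)$ otherwise.
\item[(H3)] All possible edges inside $T$, between $A$ and $B$, and between $C$ and $D$.
\end{enumerate}

\subsection{The Analysis}

\begin{claim}
\label{claim:paths}
Any two distinct terminals $s,t$ are joined in $H$ by $K-1$ internally vertex-disjoint paths that avoid $M\cap N_F(s)\cap N_F(t)$.
\end{claim}

\begin{proof}
Take the edge $(s,t)$, and one more path for each of the $K-2$ vertices $v\in V(F)\setminus\{s,t\}$. If $v\in T$, take $s\to v\to t$. If $v\in M$, then by (H2) each of $s$ and $t$ is adjacent to an end of the edge $(v,v')$, so we can take a path whose interior lies in $\{v,v'\}$. When $v\in M\cap N_F(s)\cap N_F(t)$, we choose this path to be $s\to v'\to t$.
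\end{proof}

\begin{lemma}
\label{lemma:reduction}
A pair $(a,d)\in A\times D$ has a witness in $F$ if and only if $\kappa_H(a,d)\geq K$.
\end{lemma}

\begin{proof}
Let $W=N_F(a)\cap N_F(d)\subseteq M$. If $(b,c)\in B\times C$ is a witness, then $a\to b\to c\to d$ is a path in $H$ with interior in $W$. Adding it to the paths of Claim~\ref{claim:paths} gives $\kappa_H(a,d)\geq K$.

Now suppose there is no witness. Delete from $H$ the $K-2$ vertices of
\[
S=\{v'\mid v\in W\}\ \cup\ \bigl(V(F)\setminus(W\cup\{a,d\})\bigr).
\]
Apart from $a$ and $d$, two kinds of vertices survive.
\begin{itemize}
\item A copy $v'$ with $v\in M\setminus W$. Its neighbor $v$ is deleted. Since $v\notin W$, rule (H2) joins $v'$ to at most one of $a,d$.
\item A vertex $v\in W$. Its copy is deleted. So are its neighbors in $M$, because a neighbor in $W$ would give a witness. Rule (H2) joins $v$ to neither $a$ nor $d$, and (H3) joins it to exactly one of them.
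\end{itemize}
All these vertices have degree at most one in $H\setminus S$, so none is an internal vertex of a path in $H\setminus S$. Hence every $a$--$d$ path in $H$ other than the edge $(a,d)$ meets $S$, and $\kappa_H(a,d)\leq |S|+1=K-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:APVC}]
Given $G$, build $H=H(G_{4p})$ in $O(n^2)$ time and solve APVC on it. Here $K=4n$ and $H$ has $6n$ vertices. By (\ref{eq:witness}) and Lemma~\ref{lemma:reduction}, $G$ has a 4-clique if and only if $\kappa_H(u_A,v_D)\geq 4n$ for some $(u,v)\in E(G)$. Checking this takes $O(n^2)$ time.
\end{proof}

\subsection{Further Results}

The proof of Theorem~\ref{thm:main} is complete. We add two observations that are not needed for it. The first concerns papers that define connectivity only for non-adjacent pairs.

\begin{remark}
\label{remark:nonadjacent}
The queried pairs can be made non-adjacent using two of the four layers of the isolating gadget in \cite{HLSW23}. Remove from $H$ the edges between $A$ and $D$. For each $r\in T$, add a vertex $r^*$ adjacent to $r$ and to all of $D$ (if $r\in A$) or all of $A$ (if $r\in D$). For a pair $(a,d)$, replace the $|T|-1$ paths inside $T$ by the following $|T|$ paths: $a\to r^*\to d$ for $r\in\{a,d\}$, $a\to r\to r^*\to d$ for $r\in A\setminus\{a\}$, and $a\to r^*\to r\to d$ for $r\in D\setminus\{d\}$. Add $a^*$ and $d^*$ to $S$, so that $|S|=K$. Every surviving $r^*$ has degree one, and the edge $(a,d)$ is gone. Thus Lemma~\ref{lemma:reduction} holds for the modified graph with threshold $K+1$.
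\end{remark}

Second, the single-source and general-density bounds of \cite{HLSW23} follow by the padding argument used there.

\begin{corollary}
Assume Conjecture~\ref{conj:4clique}, and fix $\delta\in[0,1]$ and $\epsilon\in(0,1)$. On graphs with $n$ vertices and $m=\Theta(n^{1+\delta})$ edges, combinatorial algorithms can solve neither APVC in $O(m^{2-\epsilon})$ time nor SSVC in $O(m^{3/2-\epsilon})$ time.
\end{corollary}

\begin{proof}
Let $G$ have $p$ vertices. Then $H(G_{4p})$ has $m=\Theta(p^2)$ edges, as its terminals form a clique. Add $\lceil p^{2/(1+\delta)}\rceil$ isolated vertices to reach the required density. One APVC call, or $p$ SSVC calls with sources in $A$, gives all values needed in the proof of Theorem~\ref{thm:APVC}. Either algorithm would therefore detect a 4-clique in $G$ in $O(p^{4-2\epsilon})$ time.
\end{proof}

\section{The Lower Bound for the Steiner Vertex Connectivity Problem}
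\label{sect:Steiner}

Theorem~\ref{thm:mainSteiner} follows from Conjecture~\ref{conj:universal} and the next reduction. The construction $H(\cdot)$ stays the same. We only enlarge its input, so that irrelevant pairs of terminals pass the threshold automatically.

\begin{theorem}
\label{thm:Steiner}
The edge-universal 4-clique problem on an $n$-vertex graph can be solved by one Steiner vertex connectivity call on a graph with $10n+4$ vertices, plus $O(n^2)$ time of deterministic combinatorial computation.
\end{theorem}

\begin{proof}
Given $G$ and $E_{\dem}$, call $(u_A,v_D)$ a \emph{demand pair} if $(u,v)\in E_{\dem}$. Obtain $F$ from $G_{4p}$ as follows.
\begin{itemize}
\item For each $a\in A$, add two adjacent vertices $b_a\in B$ and $c_a\in C$. Join both to $a$, and to every $d\in D$ such that $(a,d)$ is not a demand pair.
\item Add vertices $b_0\in B$ and $c_0\in C$, each adjacent to all of $T=A\cup D$ and to nothing else.
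\end{itemize}
Then $K=6n+2$, and $H=H(F)$ has $10n+4$ vertices and can be built in $O(n^2)$ time. There are three kinds of terminal pairs.
\begin{enumerate}
\item For distinct $s,t\in A$, the $K-1$ paths of Claim~\ref{claim:paths} avoid $b_0$, and (H3) supplies the further path $s\to b_0\to t$. So $\kappa_H(s,t)\geq K$. The same holds for distinct $s,t\in D$, using $c_0$.
\item A non-demand pair $(a,d)\in A\times D$ has the witness $(b_a,c_a)$. So $\kappa_H(a,d)\geq K$ by Lemma~\ref{lemma:reduction}.
\item For a demand pair $(u_A,v_D)$, the only new common neighbors in $F$ are $b_0$ and $c_0$, which have no neighbors in $M$. The pair thus has the same witnesses in $F$ as in $G_{4p}$. By (\ref{eq:witness}) and Lemma~\ref{lemma:reduction}, $\kappa_H(u_A,v_D)\geq K$ if and only if $(u,v)$ lies in a 4-clique of $G$.
\end{enumerate}
Therefore $\kappa_H(T)\geq K$ if and only if every edge of $E_{\dem}$ lies in a 4-clique.
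\end{proof}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
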